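% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoRunningHeads
\magnification=\magstep1
\topmatter
\title Infinitely many Seshadri constants on a single surface
\endtitle
\subjclass
14C20, 14J26, 14G17, 14H60
\endsubjclass
\abstract
By a theorem of Oguiso, the local Seshadri constants of a polarized surface of
degree $d$ can accumulate only at $\sqrt{d}$. We show that in every positive
characteristic they do accumulate there, already on one fixed smooth surface.
For each power $q \geq 4$ of the characteristic we construct a ruled surface
with a polarization of degree one whose Seshadri constants include all the
numbers $1 - (q-3)/(q^{j}-1)$, $j \geq 1$. We also construct a nef and big line
bundle on a smooth rational surface whose Seshadri function takes infinitely
many values on every non-empty Zariski open set. The corresponding questions
for complex surfaces are not settled here.
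\endabstract
\endtopmatter

\document
\head 1. Introduction - Background and Results \endhead

This note is about the Seshadri constant of a fixed line bundle on a fixed
surface, viewed as a function of the point. We ask whether this function can
take infinitely many values.

The ground field $k$ is algebraically closed of characteristic $p > 0$. If
$p = 2$, we assume in addition that $k$ is not algebraic over $\Bbb F_{2}$.
Points are closed, and curves are integral and projective. A polarized surface
$(X, L)$ of degree $d$ consists of a smooth projective surface $X$ and an ample
line bundle $L$ with $(L^{2}) = d$. For a nef line bundle $L$ on a smooth
projective surface we put
$$\epsilon(L, x) := \inf_{\Gamma \ni x} (L.\Gamma)/m_{x}(\Gamma),$$
where $\Gamma$ runs through the curves containing $x$ and $m_{x}(\Gamma)$
denotes the multiplicity. One always has $\epsilon(L, x) \leq \sqrt{(L^{2})}$.

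Oguiso [O, Theorems 1 and 3] proved, in any characteristic, that in a family of
polarized surfaces of degree $d$ only finitely many Seshadri constants lie
below a given $\alpha < \sqrt{d}$, and that the loci $\{\epsilon \leq a\}$ are
Zariski closed. He deduced that a point $x$ with $\epsilon(L, x) < \sqrt{d}$
has a Zariski neighbourhood on which $\epsilon \geq \epsilon(L, x)$
[O, Corollary 5]. What happens at the value $\sqrt{d}$ was left open in two
respects: whether an irrational $\sqrt{d}$ is ever attained, and whether
accumulation at $\sqrt{d}$ ever occurs.

The first question was answered in 2026 by Laface and Ugaglia [LU]; see also
[R]. The second is close to a case left open by Ein and Lazarsfeld [EL]. They
proved that on a complex polarized surface the set $\{\epsilon < 1\}$ is at most
countable, and that it is finite if $d > 1$.

Related phenomena are known when the surface is allowed to vary. Langer
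([L1], [L2]) showed that nefness of line bundles is not an open condition in
positive characteristic, and Lesieutre [Le] showed the same for
$\Bbb R$-divisors on complex surfaces. Brenner and St\"abler [BS] studied the
variation of strong semistability in every positive characteristic. We are not
aware of an earlier example of a single polarized surface with infinitely many
Seshadri constants. Our main result gives one, with explicit values.

\proclaim{Theorem 1} Let $q \geq 4$ be a power of $p$. There exist a
$\Bbb P^{1}$-bundle $X$ over a smooth curve of genus $q - 2$, an ample line
bundle $L$ on $X$ with $(L^{2}) = 1$, and points
$x_{1}, x_{2}, \dots, x_{\infty}$ on one fibre of $X$, such that
$$\epsilon(L, x_{j}) = 1 - \frac{q-3}{q^{j}-1} \quad (j \geq 1), \qquad
\epsilon(L, x_{\infty}) = 1.$$
If $p$ is odd, $(X, L)$ can be defined over $\Bbb F_{q}$.
\endproclaim

The points $x_{j}$ are pairwise distinct, so every Zariski neighbourhood of
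$x_{\infty}$ contains all but finitely many of them. Passing to multiples of
$L$, we see that the restriction to values below $\sqrt{d}$ in Oguiso's results
cannot be dropped, even when the family has only one member:

\proclaim{Corollary 2} For every perfect square $d \geq 1$ there is a polarized
surface $(X, L)$ of degree $d$ over $k$ with the following properties.
\roster
\item The set $\{\epsilon(L, x) \mid x \in X\}$ is infinite and accumulates at
$\sqrt{d}$.
\item The locus $\{x \in X \mid \epsilon(L, x) < \sqrt{d}\}$ is not Zariski
closed.
\item Some point $x$ has no Zariski neighbourhood on which
$\epsilon \geq \epsilon(L, x)$. \qed
\endroster
\endproclaim

The points in Theorem 1 lie on one curve. For nef and big line bundles we can
make the jumps Zariski dense, so that the Seshadri constant has no value ``at a
general point''.

\proclaim{Theorem 3} Let $q \geq 4$ be a power of $p$. There exist a smooth
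projective rational surface $S$ and a nef and big line bundle $L$ on $S$, with
$(L^{2}) = (q-1)^{2}$, such that for every non-empty Zariski open subset
$U \subset S$ the set $\{\epsilon(L, y) \mid y \in U\}$ is infinite and
accumulates at $q - 1$.
\endproclaim

These results fall short of a complete answer. We do not know whether a complex
polarized surface can have infinitely many Seshadri constants, and our method
cannot produce one (see the Remark after the proof of Theorem 1). We also do
not know whether $L$ can be taken ample in Theorem 3, and we do not treat the
field $\overline{\Bbb F}_{2}$.

Here is the idea of the proofs. On a ruled surface $\Bbb P(W)$ polarized as in
Theorem 1, the constant at $x$ is smaller than $1$ exactly when the elementary
transformation of $W$ at $x$ becomes unstable on a finite cover of the base. We
choose the base to be a cyclic cover of $\Bbb P^{1}$ with four totally ramified
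points. The elementary transformations along one ramified fibre then form a
one-parameter family which, apart from finitely many members and up to twist,
is carried to itself by Frobenius pull-back. The induced map on the parameter
is an explicit rational function, and one member of the family is destabilized
by Frobenius. The points $x_{j}$ form a backward orbit of that member.

\head Acknowledgement \endhead

Several ideas used here come from earlier work. Elementary transformations were
applied to Seshadri constants of ruled surfaces by Fuentes Garc\'{\i}a [F]. The
use of Frobenius destabilization to make nefness jump is Langer's ([L1], [L2]),
building on computations of Monsky. Self-similarity under Frobenius for data
attached to points of $\Bbb P^{1}$ is the theme of the $p$-fractals of Monsky
and Teixeira [MT]. Passing to a totally ramified cover in order to turn a
weighted condition into an ordinary point is also the device of [R].

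\head 2. Proof of Theorems \endhead

Let $W$ be a vector bundle of rank two on a smooth curve $C$. We write
$\Bbb P(W)$ for the bundle of lines in $W$, $\xi$ for the class of the dual of
the tautological subbundle, and $\phi$ for the class of a fibre. Thus
$(\xi^{2}) = -\deg W$ and $(\xi.\phi) = 1$.

Let $\Sigma \subset \Bbb P(W)$ be a non-empty finite set of points lying on
distinct fibres. The elementary transformation $W_{\Sigma} \subset W$ is the
sheaf of sections whose value at $P$ lies in the line $x$ whenever
$x \in \Sigma$ lies over $P$. Its degree is $\deg W - \vert \Sigma \vert$. For
a nef line bundle $L$ we put
$$\epsilon(L, \Sigma) := \inf_{\Gamma \cap \Sigma \not= \emptyset}
\frac{(L.\Gamma)}{\sum_{x \in \Sigma} m_{x}(\Gamma)}.$$

A {\it multisection\/} is a morphism $h : B \rightarrow \Bbb P(W)$ from a smooth
curve such that the composite $\nu : B \rightarrow C$ is finite. It amounts to
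$\nu$ together with a line subbundle $M \subset \nu^{*}W$. We let
$m_{\Sigma}(h)$ be the length of the scheme $h^{-1}(\Sigma)$. If $h$ has degree
$r$ onto its image $\Gamma$, then $\deg h^{*}L = r(L.\Gamma)$ and
$m_{\Sigma}(h) = r\sum_{x \in \Sigma} m_{x}(\Gamma)$.

The assignment $M \mapsto M_{\Sigma} := M \cap \nu^{*}W_{\Sigma}$ is a bijection
from the line subbundles of $\nu^{*}W$ to those of $\nu^{*}W_{\Sigma}$. The
{\it excess\/} of a line subbundle $M'$ of a rank two bundle $V$ is
$e(M') := \deg M' - \frac{1}{2}\deg V$. It is unchanged by twisting, and $V$
has at most one line subbundle of positive excess.

\proclaim{Lemma (2.1)} Let $h$, $\nu$, $M$ be as above, and put
$n := \deg \nu$. Then
$$\deg M_{\Sigma} = \deg M - \vert \Sigma \vert n + m_{\Sigma}(h). \tag 1$$
Assume further that $\deg W_{\Sigma} = -4$, and let
$L \equiv \xi + (\vert \Sigma \vert - 2)\phi$. Then
$(L^{2}) = \vert \Sigma \vert$ and
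$$\deg h^{*}L = m_{\Sigma}(h) - e(M_{\Sigma}). \tag 2$$
Moreover:
\roster
\item"(a)" If $W_{\Sigma}$ has a line subbundle of degree $-2$, then $L$ is nef
and $\epsilon(L, \Sigma) = 1$.
\item"(b)" If $L$ is nef and $e(M_{\Sigma}) > 0$, then
$\epsilon(L, \Sigma) = 1 - e(M_{\Sigma})/m_{\Sigma}(h)$.
\endroster
\endproclaim

\demo{Proof} Let $x \in \Sigma$ lie over $P$, and let $z$ be a local parameter
at $P$. Choose a local basis $e_{1}, e_{2}$ of $W$ with $e_{1}(P) \in x$, so
that $W_{\Sigma}$ has the basis $e_{1}, ze_{2}$. At a point of $B$ over $P$, let
$ue_{1} + ve_{2}$ generate $M$. There $M/M_{\Sigma}$ has length
$\operatorname{ord} z - \min\{\operatorname{ord} z, \operatorname{ord} v\}$,
and $h^{-1}(x)$ has length
$\min\{\operatorname{ord} z, \operatorname{ord} v\}$. Summing over all such
points gives (1). Formula (2) follows from (1), because
$\deg h^{*}\xi = -\deg M$ and $e(M_{\Sigma}) = \deg M_{\Sigma} + 2n$. Also
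$(L^{2}) = (4 - \vert \Sigma \vert) + 2(\vert \Sigma \vert - 2)
= \vert \Sigma \vert$.

A fibre meeting $\Sigma$ contributes the ratio $1$ to $\epsilon(L, \Sigma)$.
Every curve that is not a fibre is the image of a multisection. In case (a),
each $\nu^{*}W_{\Sigma}$ is an extension of two line bundles of equal degree, so
no excess is positive. Hence (a) follows from (2).

In case (b), $m_{\Sigma}(h) > 0$ by (2), and the image of $h$ contributes the
stated ratio, which is smaller than $1$. Suppose that a multisection
$h' : B' \rightarrow \Bbb P(W)$ also gives a ratio smaller than $1$. By (2) its
subbundle has positive excess too. On a smooth curve dominating $B$ and $B'$
over $C$ the two subbundles therefore coincide, so $h$ and $h'$ have the same
image. \qed
\enddemo

We now fix the data of the construction. Let $q \geq 4$ be a power of $p$, and
put $N := q - 1$. If $p$ is odd, choose
$\lambda \in \Bbb F_{q} \setminus \{0, 1, -1\}$. If $p = 2$, choose
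$\lambda \in k$ transcendental over $\Bbb F_{2}$. Let $t$ be the coordinate on
$\Bbb P^{1}$, put $(t_{1}, t_{2}, t_{3}, t_{4}) := (0, 1, \infty, \lambda)$,
and let $\pi : C \rightarrow \Bbb P^{1}$ be the smooth cyclic cover given by
$$s^{N} = t(t-1)/(t-\lambda).$$
It has degree $N$. It is totally ramified at one point $P_{i}$ over each
$t_{i}$ and is \'etale elsewhere, so $C$ has genus $N - 1 = q - 2$.

Let $F : C \rightarrow C$ be the absolute $q$-th power Frobenius. Since $k$ is
perfect, twisting the $k$-structure of the source makes $F^{j}$ a $k$-morphism
of smooth curves of degree $q^{j}$. This changes neither degrees of bundles nor
orders of vanishing, so Lemma (2.1) applies to $\nu = F^{j}$.

We identify $y \in k$ with the line in $k^{2}$ spanned by $(1, y)$, and $\infty$
with the line spanned by $(0, 1)$. Given lines $y_{1}, \dots, y_{4}$ and an
integer $a \geq 1$, define
$$V(a; y_{1}, y_{2}, y_{3}, y_{4}) \subset \Cal O_{C}^{2}$$
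to be the subsheaf which equals $\Cal O_{C}^{2}$ away from the $P_{i}$ and has
the basis $e_{1}, z^{a}e_{2}$ at $P_{i}$. Here $z$ is a local parameter at
$P_{i}$, and $e_{1}, e_{2}$ is a basis of $k^{2}$ with $e_{1} \in y_{i}$. This
bundle has degree $-4a$. We abbreviate $V(a, c) := V(a; 0, 1, \infty, c)$.
Pulling back the local bases gives
$$F^{*}V(a, c) = V(qa, c^{q}). \tag 3$$

The {\it distinguished line\/} of such a bundle is the line spanned by
$z^{a}e_{2}$ in its fibre at $P_{4}$. It is the kernel of the map from this
fibre to $k^{2}$, and it is respected by (3). For two such bundles we write
$V \approx V'$ if there is an isomorphism from $V$ to a twist of $V'$ by a line
bundle which matches the distinguished lines. This relation is preserved by
$F^{*}$.

Finally, put
$$\alpha(b) := b + \lambda^{2} - 2\lambda, \qquad
\beta(b) := (1 - 2\lambda)b + \lambda^{2}, \qquad
\psi(b) := b\,\alpha(b)^{2}/\beta(b)^{2}.$$
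Expanding both sides, one checks that
$$b\,\alpha(b)^{2} - \beta(b)^{2} = (b-1)(b - \lambda^{2})^{2}. \tag 4$$
We call $b \in k$ {\it admissible\/} if
$b \not\in \{0, 1, \lambda, \lambda^{2}\}$ and $\alpha(b)\beta(b) \not= 0$. The
next Lemma is the self-similarity on which both Theorems rest.

\proclaim{Lemma (2.2)} If $b$ is admissible, then
$V(q, b) \approx V(1, \psi(b))$.
\endproclaim

\demo{Proof} Put $(y_{1}, \dots, y_{4}) := (0, 1, \infty, b)$. Let
$\Cal U \subset \Cal O_{\Bbb P^{1}}^{2}$ be the sheaf of sections whose value at
$t_{i}$ lies in $y_{i}$ for all $i$. We first construct an isomorphism
$A : \Cal O(-2)^{2} \rightarrow \Cal U$.

For a non-zero vector $(u, v)$, the matrix
$$R(u, v) := \pmatrix uv & -u^{2} \\ v^{2} & -uv \endpmatrix$$
has kernel and image spanned by $(u, v)$. Let $R_{i}$ be such a matrix for
$y_{i}$. Any three of the $R_{i}$ are linearly independent, since they represent
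distinct points of a smooth conic.

The trace-free $2 \times 2$ matrices of quadratic forms on $\Bbb P^{1}$ form a
space of dimension $9$, and the requirements $A(t_{i}) \in kR_{i}$ impose $8$
linear conditions. Let $A$ be a non-zero solution.

We claim that every $A(t_{i})$ is non-zero. Otherwise $A$ is a linear form
vanishing at some $t_{i}$ times a matrix $A_{1}$ of linear forms. The values of
$A_{1}$ span a space of dimension at most two, and its values at the other three
points are multiples of independent matrices. So $A_{1}$ vanishes at one of
these points, and is a linear form times a constant matrix. This constant matrix
is a multiple of each of the two remaining $R_{l}$, hence zero, a contradiction.

We claim next that $\det A \not= 0$. Otherwise $A$ is trace-free of rank one, so
$A = g\,R(u, v)$ with forms $g, u, v$, where $u, v$ are coprime of degree $0$ or
$1$. The map $(u : v)$ sends each $t_{i}$ to $y_{i}$. It therefore has degree one
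and fixes $0, 1, \infty$, which forces $b = \lambda$, a contradiction.

Thus $A$ embeds $\Cal O(-2)^{2}$ into $\Cal U$. Both have degree $-4$, so $A$ is
an isomorphism onto $\Cal U$, and $\det A$ has simple zeros at the $t_{i}$.

Fix $i$, a basis $e_{1}, e_{2}$ of $k^{2}$ with $e_{1} \in y_{i}$, and a local
parameter $\tau$ of $\Bbb P^{1}$ at $t_{i}$. Then $\Cal U$ has the basis
$e_{1}, \tau e_{2}$ at $t_{i}$. As $\tau$ has order $N = q - 1$ at $P_{i}$, the
bundle $V(q, b)$ has the basis $e_{1}, z\tau e_{2}$ at $P_{i}$. So $V(q, b)$ is
the elementary transformation of $\pi^{*}\Cal U$ along the four lines spanned by
the vectors $e_{1}$. Its distinguished line is the kernel of the map from its
fibre at $P_{4}$ to that of $\pi^{*}\Cal U$. Applying $A^{-1}$, we obtain
$$V(q, b) \approx V(1; y_{1}', y_{2}', y_{3}', y_{4}'),$$
where $y_{i}'$ is spanned by the value of $A^{-1}e_{1}$ at $t_{i}$.

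To find $y_{i}'$, note that $Ae_{1}$ vanishes at $t_{i}$. So it is a linear form
vanishing at $t_{i}$ times a vector $w_{i}$ of linear forms. For $l \not= i$ the
vector $w_{i}(t_{l})$ is non-zero and spans $y_{l}$, because $A(t_{l})$ has
kernel and image $y_{l}$. Hence $w_{i}$ is the M\"obius transformation that
sends $t_{l}$ to $y_{l}$ for the three indices $l \not= i$. Since
$A^{-1} = -A/\det A$, the line $y_{i}'$ is its value at $t_{i}$. This gives
$$y_{1}' = \frac{\lambda - b}{\lambda - 1}, \qquad
y_{2}' = \frac{b}{\lambda}, \qquad
y_{3}' = \frac{b(\lambda - 1)}{\lambda - b}, \qquad
y_{4}' = \lambda.$$
Their differences are
$$\gather
y_{4}' - y_{1}' = \frac{\alpha(b)}{\lambda - 1}, \qquad
y_{2}' - y_{3}' = \frac{-b\,\alpha(b)}{\lambda(\lambda - b)}, \\
y_{4}' - y_{3}' = \frac{\beta(b)}{\lambda - b}, \qquad
y_{2}' - y_{1}' = \frac{-\beta(b)}{\lambda(\lambda - 1)}, \\
y_{4}' - y_{2}' = \frac{\lambda^{2} - b}{\lambda}, \qquad
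y_{1}' - y_{3}' = \frac{(b-1)(b - \lambda^{2})}{(\lambda - 1)(\lambda - b)}.
\endgather$$
None of them vanishes, as $b$ is admissible. An element of $GL_{2}(k)$ taking
$y_{1}', y_{2}', y_{3}'$ to $0, 1, \infty$ takes $y_{4}'$ to
$$\frac{(y_{4}' - y_{1}')(y_{2}' - y_{3}')}{(y_{4}' - y_{3}')(y_{2}' - y_{1}')}
= \psi(b).$$
This proves the Lemma. \qed
\enddemo

\proclaim{Lemma (2.3)} There are pairwise distinct elements
$c_{1}, c_{2}, \dots$ of $k$ such that $c_{1}^{q} = \lambda$ and such that, for
$j \geq 2$, the element $c_{j}^{q}$ is admissible and
$\psi(c_{j}^{q}) = c_{j-1}$.
\endproclaim

\demo{Proof} If $p = 2$, then $\alpha(b) = \beta(b) = b + \lambda^{2}$ and
$\psi(b) = b$. Since $\lambda$ is transcendental, we may take
$c_{j} := \lambda^{1/q^{j}}$.

Let $p$ be odd. The $q$-th root of an element of $k \setminus \{0, 1\}$ lies
again in $k \setminus \{0, 1\}$. So, to construct the sequence, it suffices to
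show that each $c \in k \setminus \{0, 1\}$ is $\psi(b)$ for some admissible
$b$. Consider the monic cubic
$$G_{c}(b) := b\,\alpha(b)^{2} - c\,\beta(b)^{2}.$$
We have $\beta(0) = \lambda^{2} \not= 0$, and at the zero of $\alpha$ the value
of $\beta$ is $2\lambda(\lambda - 1)^{2} \not= 0$. So $\beta(b) \not= 0$ for
every root $b$ of $G_{c}$. Then $b\,\alpha(b) \not= 0$ because $c \not= 0$, and
$b \not= 1, \lambda^{2}$ by (4) because $c \not= 1$. Thus every root other than
$\lambda$ is admissible and satisfies $\psi(b) = c$.

Such a root exists. Indeed
$G_{c}(\lambda) = (\lambda - c)\lambda^{2}(\lambda - 1)^{2}$, which settles the
case $c \not= \lambda$. The constant term of $G_{\lambda}$ is
$-\lambda^{5} \not= -\lambda^{3}$, so $G_{\lambda} \not= (b - \lambda)^{3}$.

Finally, if $c_{i} = c_{j}$ with $i < j$, the recursion gives
$c_{1} = c_{j-i+1}$. This is impossible, since $c_{1}^{q} = \lambda$ is not
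admissible. \qed
\enddemo

\proclaim{Lemma (2.4)} For each $j \geq 1$ the bundle $F^{j*}V(1, c_{j})$ has a
line subbundle $M'$ of excess $q - 3$. If $f_{1}, f_{2}$ is the pull-back of the
basis $e_{1}, ze_{2}$ of $V(1, c_{j})$ at $P_{4}$, then $M'$ is generated at
$P_{4}$ by an element $uf_{1} + vf_{2}$ with $\operatorname{ord} u = 1$.
\endproclaim

\demo{Proof} Let first $j = 1$, so that $F^{*}V(1, c_{1}) = V(q, \lambda)$.
Consider the pull-back $\pi^{*}\Cal O(-1) \subset \Cal O_{C}^{2}$ of the
tautological subbundle on $\Bbb P^{1}$. It has degree $-N$. Since here
$y_{i} = t_{i}$ for all $i$, it is generated at $P_{i}$ by
$e_{1} + \tau e_{2}$ for a local parameter $\tau$ of $\Bbb P^{1}$ at $t_{i}$.
Its intersection $M'$ with $V(q, \lambda)$ is therefore generated at $P_{i}$ by
$$ze_{1} + z\tau e_{2} = z \cdot e_{1} + \eta \cdot z^{q}e_{2}, \tag 5$$
where $\eta$ is a unit. So $M'$ is a line subbundle of degree $-N - 4$, and its
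excess is $-N - 4 + 2q = q - 3$. The last assertion is visible in (5).

For general $j$, formula (3) and Lemmas (2.2) and (2.3) give
$$F^{(j-1)*}V(1, c_{j}) \approx V(1, c_{1}).$$
We pull this isomorphism back by $F$ once more and transport the subbundle just
found. Its excess is still $q - 3$.

It remains to compute $u$. Trivialize the twisting line bundle near $P_{4}$. Let
$f_{1}', f_{2}'$ be the pull-back by $F^{j-1}$ of the basis of $V(1, c_{j})$. The
isomorphism expresses the basis of $V(1, c_{1})$ as
$$e_{1} = a_{11}f_{1}' + a_{21}f_{2}', \qquad
ze_{2} = a_{12}f_{1}' + a_{22}f_{2}'.$$
It matches the distinguished lines, so $a_{12}$ vanishes at $P_{4}$, and
therefore $a_{11}$ is a unit. Pull-back by $F$ raises these coefficients to the
$q$-th power. Hence (5) gives $u = za_{11}^{q} + \eta a_{12}^{q}$, which has
order $1$. \qed
\enddemo

\head Proof of Theorem 1 \endhead

Let $W \subset \Cal O_{C}^{2}$ be the elementary transformation at the three
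points $(P_{1}, 0)$, $(P_{2}, 1)$, $(P_{3}, \infty)$ of $C \times \Bbb P^{1}$.
It has degree $-3$. Put $X := \Bbb P(W)$, and let $L$ be the dual of the
tautological subbundle twisted by $\Cal O_{C}(-P_{1})$. Then
$L \equiv \xi - \phi$ and $(L^{2}) = (L.\phi) = 1$. For odd $p$ all these data
are defined over $\Bbb F_{q}$.

We show that $L$ is ample. Let $\Gamma \subset X$ be a curve other than a fibre,
let $B$ be its normalization, and let $\nu : B \rightarrow C$ have degree $n$.
The birational identification of $X$ with $C \times \Bbb P^{1}$ gives a morphism
$g : B \rightarrow \Bbb P^{1}$. For $i = 1, 2, 3$ let $m_{i}$ be the length of
the preimage of $(P_{i}, t_{i})$ under $(\nu, g)$. Formula (1), applied to
$\Cal O_{C}^{2}$, yields
$$(L.\Gamma) = \deg g + 2n - m_{1} - m_{2} - m_{3}.$$
If $g$ is constant, at most one $m_{i}$ is non-zero, and so $(L.\Gamma) \geq n$.

If $g$ is not constant, then $m_{i} \leq \min\{n, \deg g\}$, so
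$(L.\Gamma) \geq 0$. Suppose that equality holds. Then $m_{i} = n = \deg g$ for
all $i$, that is, $\nu^{*}P_{i} = g^{*}t_{i}$ as divisors. Comparing divisors on
$B$, we find $t = \gamma g^{N}$ and $t - 1 = \gamma'(g-1)^{N}$ with
$\gamma, \gamma' \in k^{\times}$. As $g$ is transcendental over $k$, the relation
$\gamma g^{N} - 1 = \gamma'(g-1)^{N}$ is an identity of polynomials. The
coefficient of $g^{N-1}$ gives $N\gamma' = 0$, which is absurd because $N$ is
prime to $p$. Hence $(L.\Gamma) > 0$, and $L$ is ample by the Nakai-Moishezon
criterion.

The fibre of $W$ at $P_{4}$ is $k^{2}$. For $c \in k$ let $x(c) \in X$ be the
corresponding point over $P_{4}$. Then $W_{\{x(c)\}} = V(1, c)$ has degree $-4$,
so Lemma (2.1) applies to $L$ and $\Sigma = \{x(c)\}$.

Put $x_{\infty} := x(0)$. The bundle $V(1, 0)$ has the line subbundle
$\Cal O_{C}(-P_{2} - P_{3}) \cdot (1, 0)$, of degree $-2$. By Lemma (2.1)(a),
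$\epsilon(L, x_{\infty}) = 1$.

Put $x_{j} := x(c_{j})$ and $\Sigma := \{x_{j}\}$. Let $h$ be the multisection
with $\nu = F^{j}$ for which $M_{\Sigma}$ is the subbundle $M'$ of Lemma (2.4).
At $P_{4}$ the bundle $F^{j*}W$ has the basis $f_{1}, z^{-q^{j}}f_{2}$. So the
generator $uf_{1} + vf_{2}$ of $M'$, viewed as a section of $F^{j*}W$, vanishes
there to order exactly $1$. Thus $\deg M - \deg M_{\Sigma} = 1$, and (1) gives
$m_{\Sigma}(h) = q^{j} - 1$. Since $e(M_{\Sigma}) = q - 3 > 0$, Lemma (2.1)(b)
yields
$$\epsilon(L, x_{j}) = 1 - \frac{q-3}{q^{j}-1}.$$
This completes the proof. \qed

\remark{Remark} The same equations define a polarized surface in characteristic
zero, and there $\epsilon(L, x) = 1$ at every point. Indeed, ampleness of $L$
forces every line subbundle of $W$ to have degree at most $-2$. So each
$W_{\{x\}}$ is semistable. In characteristic zero it remains semistable on every
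finite cover, and (2) applies. The jumps in Theorem 1 are thus caused by
inseparability.
\endremark

\head Proof of Theorem 3 \endhead

Let $\Cal E := \Cal O_{\Bbb P^{1}} \oplus \Cal O_{\Bbb P^{1}}(\infty)$. Let
$W' \subset \pi^{*}\Cal E$ be the elementary transformation along the lines
spanned by $(1, 0)$ at $P_{1}, P_{2}, P_{3}$ and by $(1, 1)$ at $P_{4}$. It has
degree $N - 4$. On $X' := \Bbb P(W')$ choose a line bundle
$L' \equiv \xi + (N-2)\phi$.

The Galois group of $\pi$ acts on $X'$. Let $\sigma : X' \rightarrow Y$ be the
quotient map. The normal surface $Y$ is birational to $\Bbb P(\Cal E)$, hence
rational. Writing $(t, w)$ for the line spanned by $(1, w)$ in the fibre of
$\Cal E$ at $t$, we may regard
$$\Omega := \{(t, w) \in \Bbb A^{2} \mid t \not= 0, 1, \lambda, \
w \not= 0, 1\}$$
as a smooth open subset of $Y$, over which $\sigma$ is \'etale.

Let $S \rightarrow Y$ be the minimal resolution, and let $L$ be the pull-back to
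$S$ of the norm of $L'$. The pull-back of this norm to $X'$ is numerically
$NL'$. For $y \in \Omega$ put $\Sigma(y) := \sigma^{-1}(y)$. This is a set of $N$
points on distinct fibres of $X'$.

We identify $W'_{\Sigma(y)}$ for $y = (t_{0}, w_{0})$. The elementary
transformation of $\Cal E$ at $y$ is trivial, with basis $(1, w_{0})$,
$(0, t - t_{0})$. In this basis the four lines defining $W'$ are
$$\frac{w_{0}}{t_{0}}, \qquad \frac{w_{0}}{t_{0} - 1}, \qquad 0, \qquad
\frac{1 - w_{0}}{\lambda - t_{0}}.$$
The M\"obius transformation $r \mapsto t_{0} - w_{0}/r$ sends them to
$0, 1, \infty$ and
$$c(y) := \frac{t_{0} - \lambda w_{0}}{1 - w_{0}}.$$
Since $\pi$ is \'etale over $t_{0}$, it follows that
$W'_{\Sigma(y)} \simeq V(1, c(y))$. In particular, Lemma (2.1) applies to $L'$
and $\Sigma(y)$.

There are points $y \in \Omega$ with $c(y) = 0$, and $V(1, 0)$ has a line
subbundle of degree $-2$. So $L'$ is nef by Lemma (2.1)(a), and
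$((L')^{2}) = N$. Consequently $L$ is nef and big, with $(L^{2}) = N^{2}$.

Every curve on $Y$ is the image of a curve on $X'$. For a non-constant morphism
$h$ from a smooth curve to $X'$, the preimage of $y$ under $\sigma \circ h$ is
the scheme $h^{-1}(\Sigma(y))$, and the norm of $L'$ has degree
$N \deg h^{*}L'$ on that curve. Therefore
$$\epsilon(L, y) = N\,\epsilon(L', \Sigma(y)) \qquad (y \in \Omega). \tag 6$$

As $L'$ is big, we can write $L' \equiv \delta\phi + Z$ with a rational number
$\delta > 0$ and an effective $\Bbb Q$-divisor $Z$. Let $U \subset S$ be a
non-empty open set. After shrinking it, we may assume that $U \subset \Omega$ and
that $U$ is disjoint from $\sigma(\operatorname{Supp} Z)$. The equations
$t - \lambda w = c_{j}(1 - w)$ define pairwise distinct lines in $\Bbb A^{2}$, so
all but finitely many of these lines meet $U$. Thus for every large $j$ there is
a point $y_{j} \in U$ with $c(y_{j}) = c_{j}$.

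By Lemma (2.4) there is a multisection $h_{j}$ of $X'$, of degree $q^{j}$ over
$C$, whose subbundle in $F^{j*}W'_{\Sigma(y_{j})}$ has excess $q - 3$. Put
$m_{j} := m_{\Sigma(y_{j})}(h_{j})$. By (2),
$$m_{j} = \deg h_{j}^{*}L' + q - 3 > 0.$$
So the image of $h_{j}$ meets $\Sigma(y_{j})$, and hence is not contained in
$\operatorname{Supp} Z$. It follows that $\deg h_{j}^{*}L' \geq \delta q^{j}$,
so $m_{j} \rightarrow \infty$. By Lemma (2.1)(b) and (6),
$$\epsilon(L, y_{j}) = N\Bigl(1 - \frac{q-3}{m_{j}}\Bigr).$$
These numbers are smaller than $N = q - 1$ and converge to it. \qed

\Refs
\widestnumber\key{MT}

\ref
\key BS
\by H. Brenner and A. St\"abler
\paper On the behaviour of strong semistability in geometric deformations
\paperinfo arXiv:1107.0877
\endref

\ref
\key EL
\by L. Ein and R. Lazarsfeld
\paper Seshadri constants on smooth surfaces
\jour Ast\'erisque
\vol 218
\yr 1993
\pages 177--186
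\endref

\ref
\key F
\by L. Fuentes Garc\'{\i}a
\paper Seshadri constants on ruled surfaces: the rational and the elliptic cases
\jour Manuscripta Math.
\vol 119
\yr 2006
\pages 483--505
\endref

\ref
\key L1
\by A. Langer
\paper On positivity and semistability of vector bundles in finite and mixed
characteristics
\paperinfo arXiv:1301.4450
\endref

\ref
\key L2
\by A. Langer
\paper Generic positivity and foliations in positive characteristic
\jour Adv. Math.
\vol 277
\yr 2015
\pages 1--23
\endref

\ref
\key Le
\by J. Lesieutre
\paper The diminished base locus is not always closed
\jour Compositio Math.
\vol 150
\yr 2014
\pages 1729--1741
\endref

\ref
\key LU
\by A. Laface and L. Ugaglia
\paper Irrational Seshadri constants from dihedral orbits
\paperinfo arXiv:2609.26521
\endref

\ref
\key MT
\by P. Monsky and P. Teixeira
\paper $p$-Fractals and power series I. Some 2 variable results
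\jour J. Algebra
\vol 280
\yr 2004
\pages 505--536
\endref

\ref
\key O
\by K. Oguiso
\paper Seshadri constant for a family of surfaces
\paperinfo arXiv:math/0002211
\endref

\ref
\key R
\by S. Rollenske
\paper Transforming local positivity: from minimal valuations to irrational
Seshadri constants
\paperinfo arXiv:2611.18289
\endref

\endRefs
\enddocument
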